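\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\C}{\mathbb{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Psi Series and the Analytic Continuation of Lorenz Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viswanath and \c{S}ahuto\u{g}lu proved that the Lorenz system has singular
solutions given by convergent psi series, and asked whether it has any
other singularities. The answer depends on the path of continuation. We
prove that every singularity at the end of a rectifiable Jordan arc is given
by a psi series. As a consequence, every solution extends to the complex
plane with a locally finite set of straight cuts removed. Neither condition
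on the path can be dropped. Every solution that is not meromorphic has
singularities of a different kind, both at the ends of rectifiable curves
that cross themselves and at the ends of Jordan arcs of infinite length,
and its branch points project to a dense subset of the plane. These results
hold for all values of the parameters with nonzero Prandtl number. For
Lorenz's own values, we also disprove the suggestion that the constant $D$ of
the psi series is real for real solutions.\newline\newline
\noindent{\bf AMS:} 34M35, 37D45.
\end{abstract}

\section{Introduction}

The equations
\begin{align}
dx/dt&=\sigma(y-x),\nonumber\\
dy/dt&=rx-y-xz,\nonumber\\
dz/dt&=-bz+xy
\label{lorenz}
\end{align}
were introduced by Lorenz \cite{Lorenz} as a model of convection. We call
his values $\sigma=10$, $r=28$, $b=8/3$ \emph{classical}. Unless we say
otherwise, the parameters are arbitrary complex numbers with $\sigma\neq0$.
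When $\sigma=0$, $x$ is constant and the remaining equations are linear.

A solution of \eqref{lorenz} is holomorphic near the initial time, and it can
be continued along a curve in the complex $t$-plane until a singularity is
met. Local analysis produces one family of singularities, the psi series. It
cannot decide whether the singularities of a given solution, such as a
periodic orbit on the attractor, belong to that family. That global problem is
the subject of this paper.

\subsection{Psi series and the singularities of the Lorenz system}

Write $\tau=t-t_0$ and $\eta=\log\tau$.

\begin{defn}
A \emph{psi series solution} with center $t_0$ is a solution of the form
\begin{equation}
x=\sum_{m\ge-1}P_m(\eta)\tau^m,\qquad
y=\sum_{m\ge-2}Q_m(\eta)\tau^m,\qquad
z=\sum_{m\ge-2}R_m(\eta)\tau^m,
\label{psi}
\end{equation}
where the coefficients are polynomials and
$(P_{-1},Q_{-2},R_{-2})=(\pm2i,\mp2i/\sigma,-2/\sigma)$. In every sector with
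$\arg\tau$ bounded, the series are required to converge for small
$\abs{\tau}$ and to be asymptotic to their leading terms. The solution is
\emph{branched} if it is not single-valued near $t_0$.
\end{defn}

For the classical parameters, the main theorem of Viswanath and
\c{S}ahuto\u{g}lu \cite[Theorem 1.1]{VS} says that the formal series
\eqref{psi}, which contain two free constants $C$ and $D$, converge and
solve \eqref{lorenz}. Our main theorem adds the converse.

\begin{thm}\label{main}
Let $\gamma$ be a rectifiable Jordan arc ending at $t_0$. Suppose that a
solution of \eqref{lorenz} can be continued analytically along $\gamma$ up
to, but not including, $t_0$. Then on a terminal part of $\gamma$ it is a
branch of a psi series solution with center $t_0$, and the series
\eqref{psi} converge to it there.
\end{thm}

Nothing is assumed about the growth of the solution, and the arc may spiral
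around $t_0$ infinitely often. The theorem covers every singularity on the
circle of convergence of a Taylor series and every singularity on the edge of
a strip of analyticity. The proof is in Section 4.

\subsection{The three questions of Viswanath and \c{S}ahuto\u{g}lu}

Question 1.1 of \cite{VS} asks whether all singular solutions are given by psi
series. It is recorded again as unsettled in \cite{SV}. Theorem \ref{main}
answers yes for rectifiable Jordan arcs. The next theorem, proved in Section 5,
answers no as soon as either condition on the path is removed. We take the
initial time to be $t=0$.

\begin{thm}\label{sharp}
Consider a solution of \eqref{lorenz} that does not extend to a meromorphic
function on $\C$. Let $\Sigma$ be the set of centers of all psi series
solutions obtained from it by analytic continuation.
\begin{enumerate}
\item[(i)] $\Sigma$ is countable, and the centers of the branched ones are
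dense in $\C$.
\item[(ii)] Every $t_*\in\C$, and in particular every $t_*\notin\Sigma$, is
the end of a rectifiable curve along which the solution continues up to $t_*$
and is unbounded.
\item[(iii)] Uncountably many $t_*\notin\Sigma$ are ends of Jordan arcs along
which the solution continues up to $t_*$ and is unbounded.
\end{enumerate}
\end{thm}

For the classical parameters, the theorem applies to every solution except the
equilibria and the solutions on the $z$-axis (Theorem \ref{entire}).

Question 1.2 of \cite{VS} asks whether solutions continue to the whole plane
except for branch points. In spite of Theorem \ref{sharp}, they do, in the
following sense.

\begin{thm}\label{star}
\begin{enumerate}
\item[(i)] A solution holomorphic at $t=0$ extends holomorphically to the
complement of a set of radial cuts $\{\lambda t_j:\lambda\ge1\}$. The $t_j$
have no finite accumulation point, and the solution is given by a psi series
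at each of them.
\item[(ii)] The same holds for a solution holomorphic along the real axis,
with vertical cuts running from the $t_j$ away from that axis.
\item[(iii)] Every path from $0$ can be approximated uniformly by polygonal
paths along which the solution continues. In particular, no solution has a
natural boundary.
\end{enumerate}
\end{thm}

Question 1.3 of \cite{VS} asks what constraints $C$, $D$ and $t_0$ satisfy if
the solution is real for real $t$, and the authors suspect that $D$ is real. We
do not determine all the constraints, but in Section 6 we show that this
particular one is false.

\section{A brief account of earlier work}

Tabor and Weiss \cite{TW} found the psi series of the Lorenz system. Their
convergence was treated by Melkonian and Zypchen \cite{MZ}, following Hille
\cite{Hille}, and then in \cite{VS}. Series of this kind can also be obtained
from the Poincar\'e--Dulac normal form at an equilibrium at infinity; see
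Goriely \cite{Goriely} and Chiba \cite{Chiba}. Section 3 is an application of
that known method. We give it in full because we need a description that is
uniform in the free constants.

Global results go back to Painlev\'e, who controlled solutions along a curve by
means of an approximate first integral. Extending work of Shimomura, Filipuk
and Halburd \cite{FH} used this idea for equations $y''=\sum a_n(t)y^n$. They
showed that the movable singularities reached along curves of finite length are
algebraic, under resonance conditions that exclude logarithms. Kecker
\cite{Kecker} did the same for a class of Hamiltonian systems. Smith
\cite{Smith} had given an equation whose algebraic singularities accumulate
along a curve of infinite length. We also use approximate first integrals. With
logarithms present, they can be made arbitrarily large along arbitrarily short
curves, and the topology of the curve has to enter the argument.

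Levine and Tabor \cite{LT} observed recursive clustering of Lorenz
singularities numerically and explained it by a formal resummation of the psi
series. Fournier, Levine and Tabor \cite{FLT} found four-armed stars of
singularities for the Duffing oscillator in the same way. The mechanism used in
Section 5 is theirs. We supply a proof, with estimates that allow it to be
iterated infinitely often and steered to any point.

\section{Local development}

A prime denotes $d/dt$. Put
\[
q=\frac{x}{2i},\qquad p=\frac{\sigma(y-x)}{2i},\qquad
w=\frac{x^2}{2}-\sigma z+\sigma(r-1).
\]
This is a polynomial automorphism of $\C^3$. It turns \eqref{lorenz} into
\begin{equation}
q'=p,\qquad p'=2q^3+wq-ap,\qquad w'=\kappa q^2-bw+\beta,
\label{sys}
\end{equation}
where $a=\sigma+1$, $\kappa=4\sigma-2b$ and $\beta=b\sigma(r-1)$. We write
$X=(q,p,w)$. The energy $E=p^2-q^4-wq^2$ satisfies
\begin{equation}
E'=-2ap^2-(\kappa q^2-bw+\beta)q^2.
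\label{energy}
\end{equation}
The system is invariant under the reflection $(q,p,w)\mapsto(-q,-p,w)$.

In the region where $1/q$, $w/q^2$ and $p/q^2+1$ are small, we use the
coordinates $\xi=(1/q,\,w/q^2,\,E/q^4)$. There $p/q^2=-S$, where
$S=(1+\xi_2+\xi_3)^{1/2}$. The plane $\xi_1=0$ lies at infinity. In the next
lemma $\tau$ is a function of the state $X$; along a solution it equals
$t-t_0$ for some $t_0$.

\begin{lem}\label{normal}
There are constants $c,c_1,c_2$ and functions $\tau,F,G$, holomorphic near
$\xi=0$, such that $\tau$ and
\begin{equation}
U=w+F/\tau,\qquad V=E+G/\tau^3
\label{UV}
\end{equation}
satisfy
\begin{equation}
\tau'=1,\qquad U'=c/\tau,\qquad V'=(c_1U+c_2)/\tau.
\label{nf}
\end{equation}
Moreover, $\zeta=(\tau,\tau^2U,\tau^4V)$ is a system of holomorphic
coordinates centered at $\xi=0$, and
\begin{equation}
(\tau q,\tau^2p,\tau^2w)=\Phi(\zeta),
\label{Phi}
\end{equation}
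where $\Phi$ is holomorphic and $\Phi(0)=(1,-1,0)$.
\end{lem}
\begin{proof}
Let $f_0=\kappa-b\xi_2+\beta\xi_1^2$. The vector field
$\mathcal L=q^{-1}d/dt$ is given by
\[
\mathcal L\xi_1=S\xi_1,\qquad
\mathcal L\xi_2=2S\xi_2+\xi_1f_0,\qquad
\mathcal L\xi_3=4S\xi_3-\xi_1(2aS^2+f_0).
\]
Its linear part at $0$ is triangular with eigenvalues $1,2,4$. Its flow
therefore satisfies $T_s\xi=O(e^{s/2}\abs{\xi})$ for $s\le0$ and small $\xi$.
Define $\tau=\int_{-\infty}^0\xi_1\circ T_s\,ds$. Then
$\mathcal L\tau=\xi_1$, which means $\tau'=1$. The function $\tau$ vanishes on
the invariant plane $\xi_1=0$ and has linear part $\xi_1$. Hence
$\tau q=\tau/\xi_1$ is holomorphic and equals $1$ at $0$.

It follows that $\mathcal M=\tau\,d/dt$ is a holomorphic vector field with the
same linear part as $\mathcal L$, and that $f=\tau^2w'$ and $g=\tau^4E'$ are
holomorphic. The last two equations of \eqref{nf} read
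\begin{equation}
(\mathcal M-1)F=c\tau-f,\qquad
(\mathcal M-3)G=c_1\tau\zeta_2+c_2\tau^3-g,
\label{homological}
\end{equation}
with $\zeta_2=\tau^2w+\tau F$. Take coordinates $(\tau,u,v)$ in which the linear
part of $\mathcal M$ is $\operatorname{diag}(1,2,4)$. Up to terms of higher
degree, $\mathcal M$ multiplies $\tau^iu^jv^l$ by $i+2j+4l$. So the first
equation can be solved formally, degree by degree, once $c$ is chosen to remove
the single resonant monomial $\tau$.

Subtracting the Taylor polynomial of degree $8$ of the formal solution leaves an
equation $(\mathcal M-n)H=e$, with $n=1$ and $e=O(\abs{\xi}^9)$ holomorphic.
For $n\le3$ such an equation has the holomorphic solution
$H=\int_{-\infty}^0\exp(-ns)\,e\circ\widetilde T_s\,ds$, where $\widetilde T_s$
is the flow of $\mathcal M$. This gives $F$.

Now $\mathcal M\zeta_2=2\zeta_2+c\tau^2$, and the linear part of $\zeta_2$ is
$\xi_2+F(0)\xi_1$, so we may take $u=\zeta_2$. The resonant monomials of the
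second equation in \eqref{homological} are $\tau\zeta_2$ and $\tau^3$. They are
removed by the choice of $c_1$ and $c_2$, and $G$ is obtained as before with
$n=3$. Finally, the linear part of $\xi\mapsto\zeta$ is triangular with unit
diagonal, and \eqref{Phi} follows from the statement about $\tau q$.
\end{proof}

We measure size by
\[
\nu(U,V)=\max(1,\abs{U}^{1/2},\abs{V}^{1/4}),\qquad
h=\abs{\tau}\,\nu(U,V)=\max(\abs{\zeta_1},\abs{\zeta_2}^{1/2},\abs{\zeta_3}^{1/4}).
\]
Fix $\epsilon\in(0,1)$ so small that Lemma \ref{normal} holds on a neighborhood of
the polydisc $h\le3\epsilon$, with $\abs{\tau q-1}<1/2$ and $\abs{S-1}<1/2$
there. For $\rho\le3\epsilon$, let $\Omega_\rho\subset\C^3$ consist of the
points with $\tau\ne0$ and $h<\rho$, together with their reflections. The two
halves are disjoint, and we extend $\tau,U,V,h$ to the second by reflection. For
$\rho\le2\epsilon$ we have $h=\rho$ on the boundary of $\Omega_\rho$ in $\C^3$,
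because $q\to\infty$ when $\tau\to0$.

By \eqref{nf}, as long as a solution stays in $\Omega_{3\epsilon}$ we have
$\tau=t-t_0\neq0$ for a fixed $t_0$, and $U$ and $V$ are polynomials in $\eta$
of degrees at most $1$ and $2$. Conversely, every solution of \eqref{nf} gives
a solution of \eqref{sys} through \eqref{Phi}, wherever $h<3\epsilon$. Grouping
the Taylor series of $\Phi$ by powers of $\tau$ gives absolutely convergent
series \eqref{psi}. Their domain of convergence contains a connected region
\begin{equation}
\abs{\tau}^2(1+\abs{\eta})<\delta
\label{domain}
\end{equation}
of the $\eta$-plane, with $\delta>0$ depending on the solution. Every psi
series solution arises in this way, up to reflection, since its leading terms
force $\xi\to0$ along a radius. Because $U$ and $V$ are functions of $X$, the
solution is branched exactly when $U$ or $V$ is nonconstant. Otherwise it has a
pole.

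\begin{lem}\label{constants}
$c=\frac23(2\sigma-b)(3\sigma+b-1)$ and $c_1=\frac13(\sigma+1-b)(6\sigma-b-2)$.
\end{lem}
\begin{proof}
By \eqref{UV} and \eqref{Phi}, $q=\tau^{-1}+q_0+q_1\tau+q_2\tau^2+\cdots$ and
$w=w_{-1}\tau^{-1}+w_0+w_1\tau+\cdots$. Here $q_0$, $w_{-1}$ and $w_0-U$ are
constants, and $q_1,q_2,w_1$ are affine in $U$. Substitution in \eqref{sys} gives
\[
w_{-1}=-\kappa,\qquad q_0=(\kappa-a)/6,\qquad c=\kappa(2q_0+b).
\]
With $\equiv$ denoting equality up to terms free of $U$, the next orders give
\[
q_1\equiv-U/6,\qquad w_1\equiv-(\kappa/3+b)U,\qquad q_2\equiv(2q_0+b)U/4.
\]
Thus the coefficients of $\tau^{-1}$ in $p^2$, $q^4$ and $wq^2$ are
$\equiv-(2q_0+b)U$, $bU$ and $(2q_0-b)U$. The coefficient in $E'$ is
$\equiv c_1U$ by \eqref{UV} and \eqref{nf}. So \eqref{energy} gives
$c_1=2a(2q_0+b)-\kappa b+b(2q_0-b)$, which factors as stated.
\end{proof}

For the classical parameters, $c=9880/27$ and $c_1=4150/27$. These values are
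consistent with Table 1 of \cite{VS}.

\section{Proof of the classification}

\subsection{Singularities at the ends of Jordan arcs}

We follow the quantity $N=\nu(w,E)$ along the arc. The letter $K$ denotes
positive constants that depend only on the parameters and on $\epsilon$.

\begin{lem}\label{outside}
Outside $\Omega_\epsilon$ we have $\abs{q}\le KN$ and $\abs{p}\le KN^2$. Along a
curve of length $\ell$ on which $X\notin\Omega_\epsilon$, the value of $\log N$
changes by at most $K\ell$.
\end{lem}
\begin{proof}
If $\abs{q}/N$ is large, then $\xi$ is small and $p/q^2=\pm S$, so
$X\in\Omega_\epsilon$. This bounds $q$, and $p^2=q^4+wq^2+E$ then bounds $p$. By
\eqref{sys} and \eqref{energy}, $\abs{w'}\le KN^2$ and $\abs{E'}\le KN^4$. Hence
the derivative of $N^4=\max(1,\abs{w}^2,\abs{E})$ with respect to arc length is
at most $KN^4$ in modulus, almost everywhere.
\end{proof}

Inside $\Omega_{2\epsilon}$, the changes in $U$ and $V$ are governed by the
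change in $\log\tau$. The following lemma is the only place where we use the
absence of self-intersections.

\begin{lem}\label{winding}
Let $\gamma$ be a Jordan arc of length $\ell$ in $\C\setminus\{0\}$ with ends
$\tau_1,\tau_2$, and let $d=\min(\abs{\tau_1},\abs{\tau_2})$. Then
$\bigl|\int_\gamma d\tau/\tau\bigr|\le3\pi\ell/d$.
\end{lem}
\begin{proof}
The part of $\gamma$ in $\abs{\tau}\ge d$ contributes at most its length divided
by $d$. The rest consists of countably many crosscuts of the disc
$\abs{\tau}<d$. Take one of them, of length $\ell'$, and close it with a
shortest arc of the circle. The result is a Jordan curve, so its winding number
about $0$ is $0$ or $\pm1$. The crosscut therefore contributes at most $3\pi$,
which is enough if $\ell'\ge d$.

If $\ell'<d$, the closed curve lies in the open disc of radius $d$ about an end
of the crosscut, and its winding number is $0$. The contribution then has the
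same modulus as the angle of the circular arc, which is at most
$\pi\ell'/(2d)$. Summing over the crosscuts proves the lemma.
\end{proof}

A \emph{passage} is a rectifiable Jordan arc along which $X$ stays in the closure
of $\Omega_{2\epsilon}$, with $h=\epsilon$ at the beginning and $h=2\epsilon$ at
the end. Subscripts $1$ and $2$ refer to these two points.

\begin{lem}\label{passage}
For a passage of length $\ell$, we have $\abs{\log(N_2/N_1)}\le K\ell$ and
$\ell\ge1/(KN_1)$.
\end{lem}
\begin{proof}
Put $\nu_j=\nu(U_j,V_j)$, $\bar\nu=\max(\nu_1,\nu_2)$ and
$\Delta=\int d\tau/\tau$. Since $\abs{\tau_j}\ge\epsilon/\bar\nu$, Lemma
\ref{winding} gives $\abs{\Delta}\le K\ell\bar\nu$. By \eqref{nf},
\[
U_2-U_1=c\Delta,\qquad V_2-V_1=\bigl(c_1(U_1+U_2)/2+c_2\bigr)\Delta.
\]
Therefore
\[
\bar\nu^3\abs{\nu_2-\nu_1}\le\abs{\nu_2^4-\nu_1^4}
\le K\bar\nu^2\abs{\Delta}\le K\ell\bar\nu^3,
\]
so $\abs{\nu_2-\nu_1}\le K\ell$. Next, for $j=1$ and for $j=2$,
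\[
\epsilon=\abs{\tau_2}\nu_2-\abs{\tau_1}\nu_1
\le\ell\nu_j+2\epsilon\abs{\nu_2-\nu_1}\le K\ell\nu_j,
\]
so $1/\nu_j\le K\ell$.

It remains to compare $N$ with $\nu=\nu(U,V)$. Where $\epsilon\le h\le2\epsilon$,
we have $1/\abs{\tau}\le\nu/\epsilon$, and \eqref{UV} gives $\abs{U-w}\le K\nu$
and $\abs{V-E}\le K\nu^3$. Hence $\abs{N^4-\nu^4}\le K\nu^3$, and
\begin{equation}
\abs{N-\nu}\le K\qquad\text{if }\epsilon\le h\le2\epsilon.
\label{compare}
\end{equation}
As $N$ and $\nu$ are at least $1$, this implies $\nu_j\le KN_j$ and
$\abs{\log(N_j/\nu_j)}\le K/\nu_j\le K\ell$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be the length of $\gamma$. The solution is unbounded near the end of
$\gamma$, since otherwise Cauchy's existence theorem would continue it to $t_0$.

We claim that $X\in\Omega_{2\epsilon}$ on a terminal part of $\gamma$. If $X$ is
ever outside $\Omega_{2\epsilon}$, start at such a point, and let $N_0$ be the
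value of $N$ there. Follow $\gamma$ until $X$ reaches the closure of
$\Omega_\epsilon$, then until it leaves $\Omega_{2\epsilon}$, then until it
reaches the closure of $\Omega_\epsilon$ again, and so on. This produces arcs on
which $X\notin\Omega_\epsilon$, alternating with passages. By Lemmas
\ref{outside} and \ref{passage},
\begin{equation}
N\le N_0e^{KL}
\label{bound}
\end{equation}
on all arcs of the first kind, including their ends. Every passage therefore has
length at least $1/(KN_0e^{KL})$, and there are only finitely many passages. If
$X$ stayed outside $\Omega_\epsilon$ after the last of them, it would be bounded
by \eqref{bound} and Lemma \ref{outside}. So there is a \emph{final entry}: a
point where $h=\epsilon$ and \eqref{bound} holds, and after which $X$ remains in
$\Omega_{2\epsilon}$. This proves the claim.

On the terminal part, $\tau=t-t_1$ for a constant $t_1$. If $t_1\ne t_0$, then
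$X$ is bounded near $t_0$ by \eqref{Phi}. Hence $t_1=t_0$. Lemma \ref{winding}
gives $\eta=O(1/\abs{\tau})$ as $t\to t_0$ along $\gamma$. So the arc eventually
lies in the region \eqref{domain}, where the psi series converge to the solution.
\end{proof}

In particular, $(t-t_0)x\to\pm2i$ and $(t-t_0)^2z\to-2/\sigma$ along $\gamma$.
This is the exact rate of divergence, for which \cite[Theorem 5.1]{VS} gives a
lower bound of order $\abs{t-t_0}^{-1}$.

\subsection{Continuation to the cut plane}

\begin{proof}[Proof of Theorem \ref{star}]
We treat (i) and (ii) together. Consider the half-lines $t=se^{i\theta}$, or
$t=\theta+is$, or $t=\theta-is$, with $s\ge0$ and $\theta$ in a compact interval.
Let $R(\theta)\in(0,\infty]$ be the value of $s$ at the first singularity. The
solution is holomorphic on the set $s<R(\theta)$, and by Theorem \ref{main} it is
given by a psi series at each finite tip $s=R(\theta)$. We must show that
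$\{\theta:R(\theta)\le L\}$ is finite for every $L$.

Suppose not, and let $L_*$ be the infimum of the $L$ for which this set is
infinite. Then there is a strictly monotone sequence $\theta_n$ with
$R(\theta_n)\to L_*$ and $R(\theta_n)\le L_*+1$. Call the corresponding tips $t_n$.

The values of $X$ at $s=0$ form a compact set, which is disjoint from
$\Omega_{2\epsilon}$ if we take $\epsilon$ small enough. By \eqref{compare} and
\eqref{bound}, the values of $U$, $V$ and $1/\tau$ at the final entries on these
half-lines are bounded independently of $n$. Integrating \eqref{nf} from the final
entry, we find $\delta>0$, independent of $n$, such that $R(\theta_n)\ge\delta$ and
the psi series at $t_n$ converges in the slit disc $B_n$. Here $B_n$ is the disc
$\abs{t-t_n}<\delta$ with the part $s\ge R(\theta_n)$ of the $n$th half-line removed.

Put $s_*=L_*-\delta/2>0$. Only finitely many $\theta$ have $R(\theta)\le s_*$, so for
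large $n$ none lies between $\theta_n$ and $\theta_{n+1}$. Consider the path that
runs along $s=s_*$ from $\theta_n$ to $\theta_{n+1}$ and then along the half-line to
$t_{n+1}$. Before its end, this path lies in the set $s<R(\theta)$. For large $n$,
the whole path, including its end, lies in $B_n$. The solution agrees with the psi
series at $t_n$ at the start of the path, and hence all along it. So it is regular
at $t_{n+1}$, a contradiction.

For (iii), choose the vertices of the polygon one after another. By (i), applied at
the current vertex, only finitely many directions are obstructed within any given
distance.
\end{proof}

\section{Clustering of singularities}

Winding many times around a branched singularity makes $(U,V)$ large. The solution
then resembles a periodic function with a short period, which places another
singularity nearby.

\subsection{From one singularity to the next}

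Fix $(W_0,E_0)\ne(0,0)$. Let $\phi(s)$ be the solution of
\[
\phi_s^2=\phi^4+W_0\phi^2+E_0
\]
that has a pole of residue $1$ at $s=0$. It is meromorphic, and $\phi^2=\wp-W_0/3$,
where $\wp$ is a Weierstrass function or a trigonometric degeneration of one. Let
$\omega\ne0$ be a period of $\phi^2$, so that $\phi(s+\omega)=\pm\phi(s)$. Choose
$s_0$ with $0<s_0<\abs{\omega}/2$ and $2s_0\nu(W_0,E_0)<\epsilon$. Let $\Gamma$ be a
polygonal path from $s_0$ to $s_0+\omega$ that avoids the poles, and put
\[
I=\int_\Gamma(\kappa\phi^2-bW_0)\,ds,\qquad
J=-\int_\Gamma\bigl(2a\phi_s^2+(\kappa\phi^2-bW_0)\phi^2\bigr)\,ds.
\]
We will use the following fact twice:
\begin{equation}
\text{if $\phi$ is elliptic and $A\ne0$, then }
\int_\Gamma(A\phi^2+B)\,ds\ne0\text{ for some period }\omega.
\label{period}
\end{equation}
Indeed, a primitive of $A\phi^2+B$ would otherwise be an elliptic function of order one.

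\begin{lem}\label{scale}
Let $\mu\to\infty$ in $\C$. Suppose that a psi series solution with center $t_0$,
which may vary with $\mu$, satisfies $U/\mu^2\to W_0$ and $V/\mu^4\to E_0$ at a point
where $\tau=s_0/\mu$. Then for large $\mu$ it continues from that point along
$t_0+\Gamma/\mu$ to a psi series solution with center $t_1$. The differences
$\Delta U$ and $\Delta V$ between the values at the two ends of this path satisfy
\[
\mu(t_1-t_0)\to\omega,\qquad\Delta U/\mu\to I,\qquad\Delta V/\mu^3\to J.
\]
The solution stays in $\Omega_\epsilon$ on the segments that join the two ends to
$t_0$ and $t_1$, respectively.
\end{lem}
\begin{proof}
Put $t=t_0+s/\mu$ and $(q,p,w)=(\mu\tilde q,\mu^2\tilde p,\mu^2\tilde w)$. Then
\begin{equation}
\tilde q_s=\tilde p,\qquad
\tilde p_s=2\tilde q^3+\tilde w\tilde q-a\tilde p/\mu,\qquad
\tilde w_s=(\kappa\tilde q^2-b\tilde w)/\mu+\beta/\mu^3.
\label{scaled}
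\end{equation}
By \eqref{nf}, $\zeta\to(0,s^2W_0,s^4E_0)$ uniformly for $0<\abs{s}\le2s_0$ with
$\arg s$ bounded. So $X\in\Omega_\epsilon$ there. By \eqref{UV} and \eqref{Phi}, the
scaled solution converges there to a solution of the limit of \eqref{scaled} that
has $\tilde w=W_0$, energy $E_0$, and a pole at $0$. Up to reflection, this limit is
$(\phi,\phi_s,W_0)$. By continuous dependence on data and parameters, the convergence
extends along $\Gamma$.

Up to reflection, the limit takes the same value at the two ends of $\Gamma$. Hence
$X\in\Omega_\epsilon$ at the far end too, and $\xi$, $\zeta$ and
$\mu\tau=\pm\Phi_1(\zeta)/\tilde q$ have the same limits at both ends. In particular
$\mu\tau\to s_0$ at the far end, which gives $\mu(t_1-t_0)\to\omega$. The argument of
the first paragraph then applies to the segment that leads to $t_1$.

The terms $F/(\mu\tau)$ and $G/(\mu\tau)^3$ also have the same limits at both ends.
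So $\Delta U=\Delta w+o(\mu)$ and $\Delta V=\Delta E+o(\mu^3)$. Integrating $w'$ and
$E'$ along the path gives $I$ and $J$.
\end{proof}

The lemma holds along all sequences. Its errors are therefore uniformly small once
$1/\mu$, $U/\mu^2-W_0$ and $V/\mu^4-E_0$ are small. We call the path from $t_0$ to
$t_1$, including the two segments, a \emph{link}. It has length $O(1/\abs{\mu})$ and
does not return to $t_0$.

\begin{lem}\label{step}
There is a constant $K$, and for each branched psi series solution $\Psi$ a positive
number $m(\Psi)$, with the following property. For every $M>m(\Psi)$ and every
direction in the plane, there is a link of length at most $K/M$ from some sheet of
$\Psi$ to a branched psi series solution $\Psi_1$ such that
\[
m(\Psi_1)<M+K,\qquad\abs{t_1-t_0}\ge1/(KM),
\]
and $t_1-t_0$ makes an angle of at most $\pi/3$ with the given direction.
\end{lem}
\begin{proof}
In each of two cases we apply Lemma \ref{scale} with $\abs{\mu}=M$, and four values
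of $\mu$ differing by powers of $i$ are available. For one of them, $\omega/\mu$ is
within $\pi/4$ of the given direction. This gives the statements about length and
direction. Below, $\delta>0$ is a small constant that depends only on the parameters
and on the fixed choices of $\epsilon$, $s_0$ and $\Gamma$.

\emph{Case $c\ne0$.} Every psi series solution is branched. With $k=c_1/(2c)$, the
solutions of \eqref{nf} are
\begin{equation}
U=c(\eta+\hat C),\qquad V=kU^2+(c_2/c)U+\hat D.
\label{CD}
\end{equation}
Take $(W_0,E_0)=(1,k)$ and $m(\Psi)=\delta^{-1}\nu(\Re\hat C,\hat D)$. Let $\mu$ be
any of the four numbers of modulus $M$ for which $\mu^2/c$ is purely imaginary. Over
$\tau=s_0/\mu$, choose a sheet on which $|\Im(\eta+\hat C-\mu^2/c)|\le\pi$. Then
\[
|U-\mu^2|\le\abs{c}\bigl(|\Re\hat C|+\abs{\log(s_0/M)}+\pi\bigr).
\]
Since $M>1/\delta$, $|\Re\hat C|<\delta^2M^2$ and $|\hat D|<\delta^4M^4$, Lemma
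\ref{scale} applies if $\delta$ is small. Across the link,
$\Re\hat C=\Re(U/c)-\log\abs{\tau}$ changes by $O(M)$, and $\hat D$ changes by
$O(M^3)$. Hence $m(\Psi_1)<M+K$.

\emph{Case $c=0$.} Now $U$ is constant, and $V$ is affine in $\eta$ with slope
$\Lambda=c_1U+c_2\ne0$. Take $(W_0,E_0)=(0,1)$. Let $m(\Psi)$ be the infimum of those
$m\ge\delta^{-1}\nu(U,0)$ such that, for every $M\ge m$, the line
$\Re\eta=\log(s_0/M)$ contains a point with $\abs{V}\le M^4$. This infimum is finite.

For $M>m(\Psi)$, that line contains a point with $\abs{V}=M^4$, because $V$ is
unbounded on it. Let $\mu$ be any fourth root of this value of $V$. Changing
$\Im\eta$ by at most $\pi$, we reach $\tau=s_0/\mu$ with $V=\mu^4+O(M^2)$ and
$\abs{U}<\delta^2M^2$. So Lemma \ref{scale} applies.

At the far end of $t_0+\Gamma/\mu$ we have $\abs{U}\le\delta^2M^2+O(M)$ and
$\abs{V}\le M^4+O(M^3)$. The new slope is $O(M^2)$, and $\abs{\tau}$ is within a factor
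$2$ of $s_0/M$. For $M_1\ge M$, moving horizontally to $\Re\eta=\log(s_0/M_1)$ gives
\[
\abs{V}\le M^4+O(M^3)+O\bigl(M^2\log(M_1/M)\bigr).
\]
This is at most $M_1^4$ once $M_1-M$ exceeds a suitable constant. Hence
$m(\Psi_1)<M+K$, provided that $\Psi_1$ is branched.

To ensure that it is, choose $\omega$ by \eqref{period} with
$\int_\Gamma\phi^2ds\ne0$, and consider the two links given by $\omega$ and $2\omega$.
If $c_1=0$, both end at branched solutions. If $c_1\neq0$, at least one does when the
two new values of $U$ differ. For $\kappa\ne0$ they differ by Lemma \ref{scale}. For
$\kappa=0$ we have $b=2\sigma\ne0$ and $w=\beta/b+\alpha e^{-bt}$. By \eqref{UV}, $U$
is then the value of $w$ at the center plus a fixed constant. If $\alpha\ne0$, the two
values differ because the two centers are distinct and close. If $\alpha=0$, then $U$
and $\Lambda$ do not change at all.
\end{proof}

\subsection{Singularities that are not psi series}

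We first note a consequence of Theorem \ref{main}. Suppose that a solution continues
\emph{meromorphically} along a segment or a circular arc up to, but not including, its
end. Near the end, bypass the poles by small disjoint indentations. This gives a
rectifiable Jordan arc, so the end is the center of a psi series solution. That
solution must be branched, and there are no poles on the original arc close to the end.

An \emph{access} is a Jordan arc from $0$, ending in a straight segment, along which the
solution continues holomorphically to a branched psi series singularity at the end. A
solution that is not meromorphic on $\C$ fails to continue meromorphically along some
ray. By the preceding remark, it has a rectifiable access.

\begin{proof}[Proof of Theorem \ref{sharp}, parts (i) and (ii)]
By the Poincar\'e--Volterra theorem, the solution has only countably many germs at
points $t$ with rational real and imaginary parts. Every element of $\Sigma$ equals
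$t-\tau(X(t))$ for one of these germs. So $\Sigma$ is countable.

Fix $t_*\in\C$. Take a rectifiable access, ending at the center $t_0$ of $\Psi_0$.
Adding one link if necessary, in the way described below, we may assume that
$t_0\ne t_*$. We construct branched solutions $\Psi_j$ with centers $t_j$, and write
$d_j=\abs{t_*-t_j}$. With $K$ from Lemma \ref{step}, take
\[
M_0>\max\bigl(m(\Psi_0),2K/d_0\bigr),\qquad M_j=\max\bigl(M_{j-1}+K,\,2K/d_j\bigr).
\]
Apply that lemma to $\Psi_j$, with $M=M_j$ and the direction of $t_*-t_j$, to obtain
$\Psi_{j+1}$. The condition $M_j>m(\Psi_j)$ holds by induction.

The step $l_j=\abs{t_{j+1}-t_j}$ is at most $d_j/2$, so $d_{j+1}>0$. By the law of
cosines,
\[
d_{j+1}^2\le d_j^2-d_jl_j+l_j^2\le(d_j-l_j/4)^2.
\]
Thus $d_j$ decreases and $\sum l_j\le4d_0$. Since $l_j\ge1/(KM_j)$, we get
$\sum1/M_j<\infty$. If $d_j$ had a positive limit, $M_j$ would grow at most linearly and
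this sum would diverge. Hence $t_j\to t_*$, which completes the proof of (i).

The links have finite total length. The path arriving at $t_j$ and the link leaving
$t_j$ run along radii on two sheets of $\Psi_j$. Cut both at a small distance from $t_j$,
and join them by a circular arc with the required number of turns. If the distance is
small enough, this arc lies in the region \eqref{domain} of $\Psi_j$, has length at most
$2^{-j}$, and has $\abs{x}\ge j$ on it. The resulting curve is rectifiable and ends at
$t_*$, which proves (ii).
\end{proof}

\begin{lem}\label{fork}
Let $\gamma$ be an access ending at $t_0$. Let $B$ be a closed disc centered at $t_0$
that $\gamma$ meets only in a terminal radius. Then there is an access with a different
end that follows $\gamma$ into the interior of $B$ and then stays there.
\end{lem}
\begin{proof}
Let $\rho_0$ be the radius of $B$. For each $\rho<\rho_0$, start on $\gamma$ and continue
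the solution meromorphically around the circle $\abs{t-t_0}=\rho$, in both directions.
If this could always be done indefinitely, the solution would be a meromorphic function
of $\eta$ in the half-plane $\Re\eta<\log\rho_0$. But Lemma \ref{step}, with $M$ large,
gives a link inside the punctured disc that ends at a branch point. So for some $\rho$
the continuation stops after a finite angle $\Theta>0$. By the remark above, it stops at
a branched psi series singularity $t_1$, with $\abs{t_1-t_0}=\rho$.

Choose $\Theta'<\Theta$ close to $\Theta$, and a small $\lambda>0$. Follow $\gamma$ until
$\abs{t-t_0}=\rho+\lambda\Theta'$. Then follow the spiral whose radius at angle
$\theta\in[0,\Theta']$ is $\rho+\lambda(\Theta'-\theta)$. Finally, follow the chord to
$t_1$. This is a Jordan arc, because the radius decreases strictly along the spiral and
the chord lies inside the circle. For small $\lambda$, the spiral misses all poles and
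gives the same continuation as the circle. For $\Theta'$ close to $\Theta$, the chord
lies in the domain of the psi series at $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part (iii)]
To each finite binary word $u$, of length $n$, we attach an access $\gamma_u$ and a closed
disc $B_u$ about its end. We require that $B_u$ have radius at most $2^{-n}$, that
$\gamma_u$ meet it only in a terminal radius, and that $\abs{x}\ge n$ where $\gamma_u$
enters it. Start with any access. Given $\gamma_u$ and $B_u$, let $\gamma_{u0}=\gamma_u$,
and let $\gamma_{u1}$ be the access of Lemma \ref{fork}. Choose $B_{u0}$ and $B_{u1}$ small,
disjoint, and interior to $B_u$.

An infinite word determines nested discs that shrink to a point $t_*$. The parts of the
corresponding accesses that precede entry into their discs form an increasing sequence
of Jordan arcs, none of which contains $t_*$. Their union, together with $t_*$, is a
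Jordan arc along which the solution continues up to $t_*$ and is unbounded. Different
words give different points $t_*$, and only countably many of these lie in $\Sigma$.
\end{proof}

\section{Complex singularities and real solutions}

In this section the parameters are classical. Real solutions then exist for all real $t$
\cite[Theorem 5.2]{VS}, so Theorem \ref{star}(ii) applies to them. The next theorem shows
that, with trivial exceptions, the cuts are really there.

\begin{thm}\label{entire}
The only solutions meromorphic on $\C$ are the equilibria and the solutions
$(0,0,z_0e^{-bt})$.
\end{thm}
\begin{proof}
Since $c\ne0$, Theorem \ref{main} excludes poles, so such a solution is entire. Put
$g=q'+\sigma q=\sigma y/(2i)$. Eliminating $w$ from \eqref{sys} gives
\begin{equation}
4q^3g=q(q'''+aq'')+(bq-q')(q''+aq')-\beta q^2.
\label{third}
\end{equation}
We use Clunie's lemma \cite[Lemma 2.4.2]{Laine} in the following form. Let $q$ be a
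transcendental entire function with $q^nA=B$, where $A$ and $B$ are polynomials in $q$ and
its derivatives and $B$ has total degree at most $n$. Then the Nevanlinna characteristics
satisfy $T(\rho,A)=o(T(\rho,q))$ as $\rho\to\infty$ outside a set of finite measure.

Suppose that $g\not\equiv0$. If $q$ were transcendental, the lemma would apply to
\eqref{third} with $A=4g$ and with $A=4qg$. Since $q=(qg)/g$, we would get
$T(\rho,q)=o(T(\rho,q))$, which is impossible. So $q$ is a polynomial, and comparing degrees
in \eqref{third} shows that it is a constant, necessarily nonzero. By \eqref{lorenz}, the
solution is an equilibrium.

If $g\equiv0$, then $y\equiv0$ and $x(r-z)\equiv0$. The case $z\equiv r$ contradicts
$br\ne0$, so $x\equiv0$.
\end{proof}

Thus every periodic orbit other than an equilibrium has complex singularities, and those
nearest to the real axis are given by psi series. For a few orbits this was checked
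numerically in \cite[Section 5]{VS}.

We turn to the constant $D$. Up to reflection, Table 1 of \cite{VS} normalizes the series by
\[
P_1=-\tfrac{9880}{81}\,i(\eta+C),\qquad P_3=iD+i\,\Pi(\eta+C),
\]
where $\Pi$ is a fixed real polynomial. Complex conjugation of a solution therefore replaces
$D$ by $\bar D$. In our notation, $P_1$ is a fixed affine function of $U$, and $P_3$ is a
fixed multiple of $V$ plus a fixed polynomial in $U$. Comparing with \eqref{CD}, we find
\[
D=\alpha_1\hat D+\alpha_0
\]
for fixed constants $\alpha_0,\alpha_1$. Here $\alpha_1\ne0$, because $D$ is arbitrary. In the
setting of Lemma \ref{scale} with $W_0=1$, equation \eqref{CD} gives
\begin{equation}
\Delta\hat D/\mu^3\to J-2kI,\qquad k=c_1/(2c)=415/1976.
\label{jump}
\end{equation}

\begin{thm}\label{notreal}
\begin{enumerate}
\item[(i)] Every solution not listed in Theorem \ref{entire} continues to a psi series
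solution for which $D$ is not real.
\item[(ii)] For all large real $\mu$, the real solution with initial value
$(2\mu,\,2\mu,\,27+\mu^2/10)$ has exactly two singularities on its circle of convergence
about $t=0$, and $D$ is not real at either.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Take $(W_0,E_0)=(1,k)$. Since $k\ne0,1/4$, the function $\phi$ is elliptic. Using
$(\phi\phi_s)_s=3\phi^4+2\phi^2+k$, we get $J-2kI=\int_\Gamma(A\phi^2+B)\,ds$, where $B$ is
a constant and
\[
A=\tfrac23(\kappa-a)+b-2k\kappa=\tfrac{664}{171}.
\]
By \eqref{period}, we may choose $\omega$ so that $J-2kI\ne0$. Fix one psi series solution
obtained by continuation. Form the links of the case $c\ne0$ of Lemma \ref{step} for $\mu$
and for $i\mu$, and let $\abs{\mu}\to\infty$. By \eqref{jump}, the ratio of the two
increments of $D$ tends to $-i$. So the three values of $D$ cannot all be real.

(ii) The initial value is $(q,p,w)=(-i\mu,0,\mu^2)$. With $s=\mu t$, the component
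$\tilde q$ of the solution of \eqref{scaled} converges to
$-i/\cosh s=1/\sinh(s+i\pi/2)$. The convergence is uniform on the simply connected set
obtained from $\abs{s}\le(\pi+s_0)/2$ by removing the discs $\abs{s\mp i\pi/2}<s_0$.

At $s=s_0\pm i\pi/2$, the limiting state is, up to reflection, the one in Lemma \ref{scale}
for $(W_0,E_0)=(1,0)$ and $\phi=1/\sinh s$. As in the proof of that lemma, the solution is
given in the two removed discs by psi series, with centers $t_\pm$ satisfying
$\mu t_\pm\to\pm i\pi/2$. The two series are complex conjugates of each other. So $t_\pm$
are the only singularities on the circle of convergence, and $D_-=\bar D_+$.

Apply Lemma \ref{scale} at $t_-$, with $\omega=i\pi$ and $\Gamma$ vertical. The functions
$\phi^2$, $\phi^4$ and $\phi_s^2$ have primitives that are polynomials in $\coth s$, so
$J=0$ and $I=-i\pi b$. By \eqref{jump}, $(\hat D_+-\hat D_-)/\mu^3\to2\pi ikb\ne0$. Hence
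$D_+\ne\bar D_+$.
\end{proof}

\section{Conclusion}

The psi series account for every singularity of the Lorenz system that can be reached along
a simple path of finite length. On the plane with straight cuts, these singularities are
isolated and there are no others. On the full Riemann surface of a solution that is not
meromorphic, they generate one another, their projections are dense, and they accumulate at
singularities that are not psi series. The two pictures are compatible because a simple
path that winds into a small disc must unwind in order to leave it.

The third question of \cite{VS} remains open in part. Theorem \ref{notreal} shows that a real
solution need not have real $D$, even at the singularities nearest to the initial time. It
does not say what values $C$ and $D$ take at the nearest singularities of trajectories that
lie on the attractor.

\end{document}
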